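# The domain of the Neumann generator for an arbitrary convex potential on Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a Gaussian measure on a separable Banach space and let $V$ be any convex, lower semicontinuous function, possibly taking the value $+\infty$. We determine the domain of the generator of the gradient form of $e^{-V}\mu$ and prove an exact Bochner–Reilly identity on it. No smoothness, density or extension hypothesis is needed. For the regular data of Addona, Cappa and Ferrari, the domain is the space they considered, restricted by one boundary curvature condition. This condition is automatic for half-spaces, and for centered Hilbert balls when the potential has bounded gradient. It is not automatic for all smooth convex sets.

## 1. Setting and results

Let $X$ be a separable Banach space with a nondegenerate centered Gaussian measure $\mu$ and Cameron–Martin space $H$. Derivatives are taken along $H$, and $|\cdot|$ is the norm of $H$ or the Hilbert–Schmidt norm. Write $\mathcal F=\mathscr{FC}_b^\infty(X)$, and let $L_\mu$ be the Ornstein–Uhlenbeck operator. Throughout,
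$$V:X\to(-\infty,+\infty]\ \text{ is convex and lower semicontinuous},\qquad \mu(V<\infty)>0,\qquad \nu=e^{-V}\mu .$$
The measure $\nu$ is finite, since $V$ has a continuous affine minorant. Let $\|\cdot\|$ be the $L^2(\nu)$ norm and $W^{k,p}$ the Sobolev completion of $\mathcal F$ with respect to $\nu$. Let $L\le0$ be the self-adjoint operator of the form $\int\langle\nabla u,\nabla v\rangle\,d\nu$ on $W^{1,2}$.

Taking $V=U$ on a closed convex set $\Omega$ and $V=+\infty$ elsewhere gives the operator of Addona, Cappa and Ferrari [1]. We call $(U,\Omega)$ *regular* if it satisfies their Hypotheses 1.1 and 1.2. Apart from pointwise differentiability and the choice of precise versions, these say:

- $U$ is convex, lower semicontinuous and in $W^{2,r}(\mu)$ for some $r>3$.
- Either $\Omega=X$, or $\Omega=\{G\le0\}$ is closed and has positive measure. Here $G$ is convex, $G\in W^{3,q}(\mu)$ and $|\nabla G|^{-1}\in L^q(\Omega,\mu)$ for all finite $q$. Also $\nabla G\ne0$ a.e. on $\{G=0\}$ for the Hausdorff–Gauss surface measure $\rho$.

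For regular data put $N=\nabla G/|\nabla G|$, $\mathrm{II}=\nabla^2G/|\nabla G|$ and $\sigma=e^{-U}\rho|_{\{G=0\}}$, with $\sigma=0$ if $\Omega=X$. Boundary values are traces. Define
$$W^{2,2}_{U,N}=\Big\{u\in W^{2,2}:\ \int\nabla^2U(\nabla u,\nabla u)\,d\nu<\infty,\ \ \langle\nabla u,N\rangle=0\ \ \sigma\text{-a.e.}\Big\}.$$

### Previous results

For $V=0$ the equality $D(L)=W^{2,2}$ is classical [5]. Regular finite-dimensional problems are treated in [12]. In infinite dimensions, second-order regularity and the Neumann condition were obtained in [4, 13, 10].

To my knowledge, the best characterizations are those of [1]. For regular data it proves $D(L)\subset W^{2,2}_{U,N}$. It proves equality for the whole space and for half-spaces under a density hypothesis (Theorems 1.3 and 1.4), and for other sets under an extension hypothesis (Theorem 1.6). These hypotheses are verified when $\Omega=X$ and $\nabla U$ is $H$-Lipschitz, and for half-spaces when $U=0$. The journal version also treats $\Omega=X$ for Hilbert $X$. The Hilbert ball is left open in [1, §7.1]. Wang, Zhang and Zhao [18] have since constructed a first-order Gaussian Sobolev extension operator for it.

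For nonsmooth data, Gigli's measure-valued Ricci tensor [15] gives an abstract Bochner identity; Han [16] computed it on smooth manifolds with boundary. It is built from test functions already in $D(L)$, so it does not decide membership in $D(L)$.

### New results

For $u\in W^{1,2}$, $V(x)<\infty$ and $t\neq0$, set
$$\psi_x(t)=V(x+t\nabla u(x))-V(x),\qquad S_t(u)=\frac1{t^2}\int\big(1-e^{-\psi_x(t)-\psi_x(-t)}\big)\,d\nu(x).$$
Suppose $\liminf_{t\to0}S_t(u)<\infty$. Fatou's lemma gives $\liminf_{t\to0} t^{-2}(\psi_x(t)+\psi_x(-t))<\infty$ a.e. The convex function $\psi_x$ is therefore finite near $0$ and differentiable at $0$. In this case define
$$B_t(x)=\psi_x(t)-t\psi_x'(0)\in[0,\infty],\qquad R_t(u)=\frac2{t^2}\int(1-e^{-B_t})\,d\nu .$$
Since $\psi_x(t)+\psi_x(-t)=B_t+B_{-t}$,
$$\max(R_t,R_{-t})\le 2S_t\le R_t+R_{-t}.\tag{1}$$

**Theorem 1.** For every $V$ as above,
$$D(L)=\Big\{u\in W^{2,2}:\ \liminf_{t\to0}S_t(u)<\infty\Big\}.$$
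For $u\in D(L)$ we have $\sup_tS_t(u)\le12\|u-Lu\|^2$, the limit of $R_t(u)$ exists, and
$$\|Lu\|^2=\|\nabla u\|^2+\|\nabla^2u\|^2+\lim_{t\to0}R_t(u).\tag{2}$$

For example, let $\Omega$ be any closed convex set of positive measure, possibly with empty interior. The domain of its Neumann Ornstein–Uhlenbeck operator consists of the $u\in W^{2,2}(\Omega,\mu)$ with
$$\mu\{x\in\Omega:\ [x-t\nabla u(x),\,x+t\nabla u(x)]\not\subset\Omega\}=O(t^2).$$
The last term of (2) is then $\lim_{t\to0} 2t^{-2}\mu\{x\in\Omega:x+t\nabla u(x)\notin\Omega\}$.

**Theorem 2.** For regular data, put
$$K(\Phi)=\int\nabla^2U(\Phi,\Phi)\,d\nu+\int\mathrm{II}(\Phi,\Phi)\,d\sigma .$$
Then $D(L)=\{u\in W^{2,2}_{U,N}:K(\nabla u)<\infty\}$, and the limit in (2) equals $K(\nabla u)$. In particular, $D(L)=W^{2,2}_{U,N}$ for the whole space and for half-spaces, without any density hypothesis.

**Theorem 3.**

(a) Let $\Omega$ be a closed centered ball in an infinite-dimensional Hilbert space. If $U$ is regular and $\nabla U$ is bounded on $\Omega$, then $D(L)=W^{2,2}_{U,N}$.

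(b) There are regular data with $X$ Hilbert, $U=0$ and $G\in C^\infty(X)$ for which $D(L)\subsetneq W^{2,2}_{U,N}$.

For $U=0$, part (a) could also be deduced from [18] and [1, Corollary 4.5]. Our proof uses no extension.

The proof of Theorem 1 expands the Jacobian of $x\mapsto x+t\nabla u(x)$ to second order in $t$. It borrows four tools:

- the contact-set argument of the Alexandrov–Bakelman–Pucci method, as in Cabré [9];
- the Lusin–Lipschitz estimate of Ambrosio, Bruè and Trevisan [2];
- almost-everywhere limits of Gaussian Jacobians, as in [6];
- the Brezis–Strauss truncation [8], related to the obstacle decomposition of Ouyang, Spector and Stockdale [17].

## 2. Preliminaries

Finitely many cylindrical functions can be regarded as functions on a common $\mathbb R^d\subset H$, where $X=\mathbb R^d\oplus X'$ and $\mu=\gamma_d\otimes\mu'$. We do this without comment.

On each coordinate line, the conditional density of $\nu$ is log-concave. It is thus locally bounded below in the interior of its support. Fubini's theorem then shows that partial derivatives are closable in every $L^p(\nu)$, so the spaces $W^{k,p}$ are spaces of functions. The chain rule and closedness give the usual locality property: $\nabla w=0$ a.e. on $\{w=0\}$.

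### Smooth potentials

By separability, $V=\sup_i a_i$ for a sequence of continuous affine functions. Put $k_m=m2^m$ and
$$V_m=k_m^{-1}\log\sum_{i\le m}e^{k_ma_i}-2^{1-m}.$$
These functions are smooth, convex and cylindrical, with bounded derivatives of all positive orders. Moreover $V_m\uparrow V$ everywhere. Hence $\nu_m=e^{-V_m}\mu$ satisfies
$$\nu_m\ge\nu,\qquad(\nu_m-\nu)(X)\to0.\tag{3}$$

Let $P_s$ be the semigroup of $L_m=\Delta-\langle x+\nabla V_m,\nabla\rangle$ on $\mathbb R^d$. We use the following standard facts [3, §3.2, Theorem 5.6.1, Lemma 1.6.2]. Their constants do not depend on $d$ or $m$.

- **(P1)** $|\nabla P_sf|\le P_s|\nabla f|$.
- **(P2)** Wang's Harnack inequality: $P_sf(y)\le2\big(P_s(f^{3/2})(x)\big)^{2/3}$ if $f\ge0$ and $|x-y|^2\le s$.
- **(P3)** The operator $f\mapsto\sup_sP_s|f|$ is bounded on $L^{4/3}(\nu_m)$.
- **(P4)** For $f\in C_b^\infty$, the function $z=(1-L_m)^{-1}f$ is smooth and belongs to $W^{2,2}(\nu_m)$. It satisfies $|z|\le\|f\|_\infty$, $|\nabla z|\le\|\nabla f\|_\infty$ and
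$$\int(|\nabla z|^2+|\nabla^2z|^2)\,d\nu_m\le\int(L_mz)^2\,d\nu_m .$$

The last inequality comes from Bochner's formula on the core $C_c^\infty$.

### The Gaussian Jacobian

Write $Zu=(\nabla u,\nabla^2u)$, so that $\|Zu\|^2=\|\nabla u\|^2+\|\nabla^2u\|^2$. For $h\in H$ and a symmetric Hilbert–Schmidt operator $A$ with eigenvalues $\lambda_i$, put
$$J(h,A)=e^{-|h|^2/2}\prod_i(1+\lambda_i)_+e^{-\lambda_i}.$$
The product is the Carleman determinant $\det_2(I+A)$ if $I+A\ge0$, and is zero otherwise. Thus $J$ is continuous, $0\le J\le1$, and
$$1-J(Z)=\tfrac12|Z|^2+O(|Z|^3)\quad(Z\to0),\qquad 1-J(Z)\le C|Z|^2 .\tag{4}$$

**Lemma 4.** Let $z$ be bounded, smooth and cylindrical, let $T=I+t\nabla z$, and let $F\ge0$ be Borel and cylindrical. If $T$ is injective on a cylindrical Borel set $E$, then
$$\int_EF(Tx)\,J(tZz)\,e^{tL_\mu z}\,d\mu\le\int F\,d\mu.\tag{5}$$
Without any injectivity assumption,
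$$\int F(Tx)\,J(tZz)\,e^{tL_\mu z}\,d\mu\ge\int F\,d\mu.\tag{6}$$

*Proof.* Work in $\mathbb R^d$ and let $\Gamma=\{I+t\nabla^2z\ge0\}$. Then
$$J(tZz)\,e^{tL_\mu z}=1_\Gamma\,e^{(|x|^2-|Tx|^2)/2}\det DT .$$
The area formula gives (5). For any $y$, a minimum point $x$ of $tz(x)+|x-y|^2/2$ lies in $\Gamma$ and satisfies $Tx=y$. Hence $T(\Gamma)=\mathbb R^d$, and the area formula gives (6). ∎

## 3. Theorem 1: sufficiency and the lower bound

**Lemma 5.** Let $u_n\in\mathcal F$ converge to $u$ in $W^{2,2}$. There are cylindrical Borel sets $E_{n,t}$ on which $I+t\nabla u_n$ is injective, with
$$\limsup_n\nu(X\setminus E_{n,t})=o(t^2)\qquad(t\to0).$$

*Proof.* We first adapt the argument of [2]. For $f\in C_b^\infty(\mathbb R^d)$, set
$$g_f=\Big(\int_0^\infty|\partial_sP_sf|^2ds\Big)^{1/2}+2\sup_s\big(P_s(|\nabla f|^{3/2})\big)^{2/3}.$$
The spectral theorem and (P3) give $\|g_f\|_{L^2(\nu_m)}\le C\|\nabla f\|_{L^2(\nu_m)}$ with an absolute constant.

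Take $s=|x-y|^2$. Estimate $f-P_sf$ at $x$ and $y$ by Cauchy–Schwarz in time. Estimate $\nabla P_sf$ on $[x,y]$ by (P1) and (P2). This yields
$$|f(x)-f(y)|\le|x-y|\,(g_f(x)+g_f(y)).$$
For $z\in C_b^\infty(\mathbb R^d)$, the function $g=(\sum_ig_{\partial_iz}^2)^{1/2}$ therefore satisfies
$$|\nabla z(x)-\nabla z(y)|\le|x-y|\,(g(x)+g(y)),\qquad\|g\|\le C\|\nabla^2z\|_{L^2(\nu_m)}.\tag{7}$$

Given $\delta>0$, fix $w\in\mathcal F$ with $\|\nabla^2(u-w)\|<\delta$. For each large $n$, use (3) to choose $m$ with $\|\nabla^2(u_n-w)\|_{L^2(\nu_m)}<\delta$. Apply (7) to $z=u_n-w$.

If $|t|\,\|\nabla^2w\|_\infty\le1/2$, then $t\nabla u_n$ is $9/10$-Lipschitz on the subset $\{|t|g\le1/5\}$ of $\mathbb R^d$. Thus $I+t\nabla u_n$ is injective there. The complement has $\nu$-measure at most $25C^2\delta^2t^2$.

Finally, among all cylindrical sets of injectivity, choose $E_{n,t}$ with measure within $1/n$ of the supremum. Since $\delta$ was arbitrary, these sets have the required property. ∎

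**Proposition 6.** If $u\in W^{2,2}$ and $\liminf_{t\to0} S_t(u)<\infty$, then $u\in D(L)$ and
$$\|Lu\|^2\le\|Zu\|^2+\liminf_{t\to0}R_t(u).$$

*Proof.* Put $\ell(x)=\psi_x'(0)$ and $a_t=e^{-B_t}J(tZu)\in[0,1]$. By (4) and dominated convergence,
$$\frac2{t^2}\int(1-a_t)\,d\nu\le R_t(u)+\|Zu\|^2+o(1).\tag{8}$$
Choose $t_k\downarrow0$ with $\sum t_k^2<\infty$ and $\sup_kS_{t_k}(u)<\infty$. By (1) and (8),
$$\int(1-a_{\pm t_k})\,d\nu=O(t_k^2).\tag{9}$$

Take $u_n\in\mathcal F$ converging to $u$ in $W^{2,2}$, and define
$$\Lambda_n=L_\mu u_n-\ell,\qquad a_{t,m,n}=J(tZu_n)\min\big\{1,\,e^{V(x)+t\ell(x)-V_m(x+t\nabla u_n(x))}\big\}.$$
As $n\to\infty$, the function $a_{t,m,n}$ converges in measure to a function which is at least $a_t$, because $V_m$ is continuous and $V_m\le V$. For $0\le f\in\mathcal F$, inequality (5) with $F=fe^{-V_m}$ gives
$$\int_{E_{n,t}}f(x+t\nabla u_n)\,a_{t,m,n}\,e^{t\Lambda_n}\,d\nu\le\int f\,d\nu_m.\tag{10}$$

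*Step 1: we may assume that $\Lambda_n\to\Lambda$ a.e., with $\Lambda\in L^2(\nu)$.* Choose $m_k$ with $(\nu_{m_k}-\nu)(X)\le t_k^2$. By (9) and Lemma 5, we can then choose $n_k\uparrow\infty$ so that
$$b_k=\min_\pm\big(1_{E_{n_k,\pm t_k}}\,a_{\pm t_k,m_k,n_k}\big)\quad\text{satisfies}\quad\int(1-b_k)\,d\nu\le Ct_k^2 .$$
Averaging (10) with $f=1$ over $t=\pm t_k$ gives
$$\int b_k\cosh(t_k\Lambda_{n_k})\,d\nu\le\nu(X)+t_k^2 .$$
Since $\cosh s\ge1+s^2/2$, we obtain $\int b_k\Lambda_{n_k}^2\,d\nu\le2C+2$.

Thus $1_{\{b_k\ge1/2\}}\Lambda_{n_k}$ is bounded in $L^2(\nu)$. By Mazur's lemma, suitable finite convex combinations of its tails converge in $L^2$ and a.e. to some $\Lambda$. Also $\sum_k\nu(b_k<1/2)<\infty$. By Borel–Cantelli, the same combinations of the $\Lambda_{n_k}$ converge to $\Lambda$ a.e.

The map $u_n\mapsto\Lambda_n$ is affine. We replace $(u_n)$ by the corresponding convex combinations, which still converge to $u$, and choose the sets $E_{n,t}$ anew.

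*Step 2: $Lu=\Lambda$.* Put $e_t=\min(e^{t\Lambda},2)$. In (10), replace $e^{t\Lambda_n}$ by its minimum with $2$. Let $n\to\infty$ and then $m\to\infty$. Bounded convergence and Lemma 5 give
$$\int f(x+t\nabla u)\,a_te_t\,d\nu\le\int f\,d\nu+o(t^2).\tag{11}$$
For $t=\pm t_k$, it follows from (9) that
$$\int\big(f(x+t\nabla u)e_t-f\big)\,d\nu\le C_ft^2 .$$
Divide by $|t|$ and use dominated convergence, noting that $|e_t-1|\le2|t\Lambda|$. The two signs together give
$$\int(\langle\nabla f,\nabla u\rangle+f\Lambda)\,d\nu=0 .$$
This extends by linearity and density to all $f\in W^{1,2}$. Hence $u\in D(L)$, $Lu=\Lambda$ and $\int\Lambda\,d\nu=0$.

*Step 3: the lower bound.* Take $f=1$ in (11). Since $|e_t-1-t\Lambda|\le Ct^2\Lambda^2$, dominated convergence gives
$$\int(1-a_t)e_t\,d\nu\ge\int(e_t-1)\,d\nu-o(t^2)=\tfrac12t^2\|\Lambda\|^2+o(t^2).$$
For any $\varepsilon>0$, the left side is at most
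$$e^\varepsilon\int(1-a_t)\,d\nu+2\nu(|t\Lambda|>\varepsilon).$$
The last term is $o(t^2)$ because $\Lambda\in L^2$. Apply (8), let $t\to0$, and then let $\varepsilon\to0$. ∎

## 4. Theorem 1: necessity and the upper bound

We first treat functions $v$ for which $v-Lv$ is bounded.

**Lemma 7.** Let $v\in D(L)$ with $|v-Lv|\le M$. Then $v\in W^{2,2}$, $\|Zv\|\le\|Lv\|$, and $S_t(v)$ is bounded as $t\to0$. Let $B_t$ be defined using $v$. There are $z_j\in W^{2,2}$ and functions $B_{j,t}\ge0$ such that
$$z_j\to v\text{ in }W^{1,2},\qquad\limsup_j\|Zz_j\|\le\|Lv\|,\qquad\liminf_jB_{j,t}\ge B_t\ \text{ a.e.},$$
and, for every $t\ne0$,
$$\limsup_j\frac2{t^2}\int\big(1-e^{-B_{j,t}}J(tZz_j)\big)\,d\nu\le e^{4M|t|}\|Lv\|^2.\tag{12}$$

*Proof. Step 1: approximation.* Fix $f\in\mathcal F$ and put $z^m=(1-L_m)^{-1}f$. For $\varphi\in\mathcal F$, and also for $\varphi=z^m$,
$$\int(z^m\varphi+\langle\nabla z^m,\nabla\varphi\rangle)\,d\nu_m=\int f\varphi\,d\nu_m .$$
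By (P4), the integrands are bounded uniformly in $m$. By (3), replacing $\nu_m$ with $\nu$ causes an error $o(1)$. The first choice of $\varphi$ shows that $z^m\to(1-L)^{-1}f$ weakly in $W^{1,2}$. The second gives convergence of the norms, so the convergence is strong. In particular,
$$|\nabla(1-L)^{-1}f|\le\|\nabla f\|_\infty\qquad(f\in\mathcal F).\tag{13}$$

Now approximate $v-Lv$ in $L^2$ by $f_j\in\mathcal F$ with $|f_j|\le M$. A diagonal choice of $m_j\uparrow\infty$ gives $z_j=(1-L_{m_j})^{-1}f_j$ with $z_j\to v$ in $W^{1,2}$. After passing to a subsequence, $\nabla z_j\to\nabla v$ a.e. The functions $h_j=L_{m_j}z_j=z_j-f_j$ satisfy
$$|h_j|\le2M,\qquad\int h_j\,d\nu_{m_j}=0,\qquad\int h_j^2\,d\nu_{m_j}\to\|Lv\|^2 .$$
Property (P4) and weak compactness give the assertions about $Zz_j$ and $Zv$.

*Step 2: the Jacobian estimate.* Put
$$\psi_j(t)=V_{m_j}(x+t\nabla z_j(x))-V_{m_j}(x),\qquad\ell_j=\psi_j'(0),\qquad B_{j,t}=\psi_j(t)-t\ell_j,$$
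and let $a=e^{-B_{j,t}}J(tZz_j)\in[0,1]$. Inequality (6) with $F=e^{-V_{m_j}}$ says that $\int ae^{th_j}\,d\nu_{m_j}\ge\nu_{m_j}(X)$. Therefore
$$\int(1-a)e^{th_j}\,d\nu_{m_j}\le\int(e^{th_j}-1-th_j)\,d\nu_{m_j}.$$
Using $|h_j|\le2M$ and $\nu\le\nu_{m_j}$, we obtain
$$\int(1-a)\,d\nu\le\tfrac12t^2e^{4M|t|}\int h_j^2\,d\nu_{m_j}.$$
This proves (12). It also gives a constant $C$, independent of $j$, with
$$\int(1-e^{-B_{j,t}})\,d\nu\le Ct^2\qquad(|t|\le1).\tag{14}$$

*Step 3: passage to $V$.* For fixed $m$ and large $j$ we have $V_m\le V_{m_j}\le V$. Since $V_m$ is continuous and $V_m\uparrow V$, it follows that $\liminf_j\psi_j(t)\ge\psi_x(t)$ for a.e. $x$ and all $t$. Fatou's lemma and (14) give $S_t(v)\le2C$ for $|t|\le1$. Hence $\ell=\psi_x'(0)$ exists a.e.

For $0<t\le1$ we have $\ell_j=\psi_j(t)/t-B_{j,t}/t$ and $\liminf_j\psi_j(t)/t\ge\ell$. Thus, for $\eta>0$,
$$\limsup_j\nu(\ell_j<\ell-2\eta)\le\limsup_j\nu(B_{j,t}>\eta t)\le\frac{Ct^2}{1-e^{-\eta t}} .$$
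The right side tends to zero as $t\downarrow0$. Negative $t$ handles $\{\ell_j>\ell+2\eta\}$ in the same way. So $\ell_j\to\ell$ in measure, and a.e. along a subsequence. Along this subsequence, $\liminf_jB_{j,t}\ge B_t$. ∎

By density in the graph norm, Lemma 7 implies
$$D(L)\subset W^{2,2},\qquad\|Zu\|\le\|Lu\|.\tag{15}$$

**Lemma 8.** Let $u\in D(L)$ and $f=u-Lu$. For each $M>0$ there is $v_M\in D(L)$ with
$$|v_M-Lv_M|\le M,\qquad\|v_M-Lv_M\|\le\|f\|,\qquad M^2\nu(v_M\ne u)\le\|f\|^2 .$$
As $M\to\infty$, we have $v_M\to u$ in the graph norm and $M^2\nu(v_M\ne u)\to0$.

*Proof.* Let $w_\delta$ minimize the coercive convex functional
$$\tfrac12\|w\|_{W^{1,2}}^2+\int\big(M\sqrt{w^2+\delta^2}-fw\big)\,d\nu .$$
Then $(1-L)w_\delta+\zeta_\delta=f$, where $\zeta_\delta=Mw_\delta/\sqrt{w_\delta^2+\delta^2}$. Testing with $\zeta_\delta$ and using the chain rule gives $\|\zeta_\delta\|\le\|f\|$.

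Along a sequence $\delta\to0$, we have $\zeta_\delta\rightharpoonup\zeta$ in $L^2$ and $w_\delta\rightharpoonup w=(1-L)^{-1}(f-\zeta)$ in $W^{1,2}$. Here $|\zeta|\le M$ and $\|\zeta\|\le\|f\|$. Test the equation with $w_\delta$ and use $\zeta_\delta w_\delta\ge M(|w_\delta|-\delta)$. Weak lower semicontinuity yields
$$\|w\|_{W^{1,2}}^2+M\int|w|\,d\nu\le\int fw\,d\nu=\|w\|_{W^{1,2}}^2+\int\zeta w\,d\nu .$$
Hence $\zeta w=M|w|$ a.e. Set $v_M=u-w$. Then $(1-L)v_M=\zeta$ and
$$M^2\nu(v_M\ne u)\le\int_{\{|\zeta|=M\}}\zeta^2\,d\nu\le\|f\|^2 .$$

Finally, $\|w\|\le\|(1-L)w\|\le2\|f\|$ and $M\int|w|\,d\nu\le2\|f\|^2$. As $M\to\infty$, it follows that $w\rightharpoonup0$ and $(1-L)w\rightharpoonup0$ in $L^2$. Thus $\zeta\rightharpoonup f$. Since $\|\zeta\|\le\|f\|$, the convergence is strong. This proves both limits. ∎

**Proof of Theorem 1.** Let $u\in D(L)$ and $f=u-Lu$. By (12), Fatou's lemma and (1),
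$$S_t(v_M)\le e^{4M|t|}\|Lv_M\|^2\le e^{4M|t|}\|f\|^2 .$$
By locality, $\nabla u=\nabla v_M$ a.e. on $\{u=v_M\}$. Taking $M=1/(2|t|)$ gives
$$S_t(u)\le S_t(v_M)+t^{-2}\nu(v_M\ne u)\le(e^2+4)\|f\|^2\le12\|f\|^2 .$$
Together with (15) and Proposition 6, this identifies $D(L)$.

It remains to prove the upper bound in (2). Fix $\varepsilon>0$ and any nonzero sequence $t_k\to0$. Let $v_k$ be given by Lemma 8 with $M=\varepsilon/|t_k|$. Then $v_k\to u$ in the graph norm, and $R_{t_k}(v_k)=R_{t_k}(u)+o(1)$.

Apply Lemma 7 to $v_k$, and put $y_k=z_j$ and $\beta_k=B_{j,t_k}$ for a sufficiently large $j=j(k)$. We can arrange that $y_k\to u$ in $W^{1,2}$, that $\|Zy_k\|$ is bounded, and that
$$\frac2{t_k^2}\int(1-e^{-\beta_k})\,d\nu\ge R_{t_k}(u)-o(1),$$
$$\frac2{t_k^2}\int(1-e^{-\beta_k})\,d\nu+\|\omega_kZy_k\|^2\le e^{4\varepsilon}\|Lu\|^2+o(1).\tag{16}$$
Here (16) is a rewriting of (12), with $\omega_k\ge0$ defined by
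$$\omega_k^2=e^{-\beta_k}\,\frac{2\,(1-J(t_kZy_k))}{|t_kZy_k|^2},$$
and the fraction is read as $1$ where $Zy_k=0$.

Both $\beta_k$ and $t_kZy_k$ tend to zero in measure. By (4), the functions $\omega_k$ are uniformly bounded and tend to $1$ in measure. Since $Zy_k\rightharpoonup Zu$, also $\omega_kZy_k\rightharpoonup Zu$. Hence
$$\limsup_kR_{t_k}(u)+\|Zu\|^2\le e^{4\varepsilon}\|Lu\|^2 .$$
Let $\varepsilon\to0$ and combine with Proposition 6. ∎

## 5. Proof of Theorem 2

Write $\bar\nu=e^{-U}\mu$, so that $\nu=1_\Omega\bar\nu$. The density $e^{-U}$ lies in $L^q(\mu)$ for every finite $q$. Convexity gives $\nabla^2U\ge0$ and $\mathrm{II}\ge0$.

We use the Gauss–Green formula of [11, 14], recalled in [1, Theorem 2.2]. For $Y\in\bigcap_qW^{1,q}(\mu;H)$ it reads
$$\int(\operatorname{div}_\mu Y-\langle\nabla U,Y\rangle)\,d\nu=\int\langle Y,N\rangle\,d\sigma.\tag{17}$$
Take $Y=\varphi\nabla G/(|\nabla G|^2+\delta)^{1/2}$ with $\varphi\in\mathcal F$, and let $\delta\to0$. This gives
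$$\int\varphi\,d\sigma=\int(\partial_N\varphi+\kappa\varphi)\,d\nu,\qquad\kappa=\frac{L_\mu G}{|\nabla G|}-\mathrm{II}(N,N)-\partial_NU\in L^3(\nu).\tag{18}$$
Applying (18) to smooth approximations of $|\varphi|$ shows that the trace is continuous from $W^{1,3/2}$ to $L^1(\sigma)$, also for Hilbert-valued maps. Thus (18) holds on $W^{1,3/2}$. The functions $N$, $\mathrm{II}$ and $|\nabla G|$ belong to every $W^{1,q}$, $q<\infty$. By approximation, traces respect the products and compositions used below.

Let $\operatorname{div}=-\nabla^*$ in $L^2(\nu)$, and put
$$Q(\Phi)=|\Phi|^2+\operatorname{tr}\big((\nabla\Phi)^2\big)+\nabla^2U(\Phi,\Phi).$$

**Lemma 9.** Let $\Phi\in W^{1,2}(\nu;H)$ satisfy $\langle\Phi,N\rangle=0$ $\sigma$-a.e. and $K(\Phi)<\infty$. Then $\Phi\in D(\operatorname{div})$ and
$$\|\operatorname{div}\Phi\|^2=\int Q(\Phi)\,d\nu+\int\mathrm{II}(\Phi,\Phi)\,d\sigma.\tag{19}$$

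*Proof. Step 1: bounded fields on the whole space.* For cylindrical fields, two integrations by parts give [1, Lemma 4.2]
$$\int(\operatorname{div}_{\bar\nu}\Psi)^2\,d\bar\nu=\int Q(\Psi)\,d\bar\nu.\tag{20}$$
By radial truncation, every bounded $W^{1,2}$ field is a $W^{1,2}$ limit of uniformly bounded cylindrical fields. Since $|\nabla^2U|\in L^1(\bar\nu)$, applying (20) to differences shows that their divergences converge. So (20) holds for every bounded $\Psi\in W^{1,2}(\bar\nu;H)$. If $\Omega=X$, go directly to Step 4.

*Step 2: two boundary limits.* Fix a smooth function $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\chi=\theta(G/\varepsilon)$. We have $\nu(G=0)=0$, by locality and because $\nabla G\ne0$ a.e. in $\Omega$. Applying (18) to $(1-\chi^k)F$ therefore gives
$$-\int F\,\partial_N(\chi^k)\,d\nu\longrightarrow\int F\,d\sigma\qquad(\varepsilon\to0;\ F\in W^{1,3/2},\ k=1,2).\tag{21}$$

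Assume that $\Phi$ is bounded. Then $\varphi=\langle\Phi,N\rangle$ is a bounded element of $W^{1,2}$ with zero trace. Apply (18) to $\varphi^2|\nabla G|\eta(G)$, where $\eta(s)=\varepsilon^{-2}(s+\varepsilon)_+$. We get
$$I_\varepsilon^2:=\varepsilon^{-2}\int_{\{G>-\varepsilon\}}\varphi^2|\nabla G|^2\,d\nu=-\int\eta(G)|\nabla G|\,\varphi\,h\,d\nu,$$
where $h=2\partial_N\varphi+(\kappa+\mathrm{II}(N,N))\varphi\in L^2(\nu)$. On $\Omega$ we have $\eta(G)\le\varepsilon^{-1}1_{\{G>-\varepsilon\}}$. Cauchy–Schwarz gives
$$I_\varepsilon\le\|h1_{\{G>-\varepsilon\}}\|\longrightarrow0.\tag{22}$$

*Step 3: bounded fields on $\Omega$.* Take uniformly bounded cylindrical $\Phi_j\to\Phi$ in $W^{1,2}(\nu;H)$. Then $\chi\Phi_j\to\chi\Phi$ in $W^{1,2}(\bar\nu;H)$, and the divergences of these fields vanish off $\Omega$. Put $d_\varepsilon=\operatorname{div}(\chi\Phi)$ and $c_\varepsilon=\langle\nabla\chi,\Phi\rangle$. Step 1 gives
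$$\|d_\varepsilon\|^2=\int\big(\chi^2Q(\Phi)+2\chi\langle\nabla\chi,\partial_\Phi\Phi\rangle+c_\varepsilon^2\big)\,d\nu .$$
We also have
$$\langle\nabla\chi,\partial_\Phi\Phi\rangle=\partial_\Phi c_\varepsilon-\nabla^2\chi(\Phi,\Phi),\qquad\int\chi\,\partial_\Phi c_\varepsilon\,d\nu=-\int c_\varepsilon d_\varepsilon\,d\nu .$$
For the second identity, test with $\langle\nabla\chi,\Phi_j\rangle$. These functions converge to $c_\varepsilon$ in $L^2$, and their gradients converge in $L^1$. Consequently,
$$\|d_\varepsilon+c_\varepsilon\|^2=\int\chi^2Q(\Phi)\,d\nu+2\|c_\varepsilon\|^2-2\int\chi\nabla^2\chi(\Phi,\Phi)\,d\nu .$$
Here $\|c_\varepsilon\|=O(I_\varepsilon)$. By the chain rule, the last term equals
$$-\int\mathrm{II}(\Phi,\Phi)\,\partial_N(\chi^2)\,d\nu+O(I_\varepsilon^2).$$
By (21) and (22), $\|d_\varepsilon\|^2$ tends to the right side of (19). Since $\chi\Phi\to\Phi$ and $\operatorname{div}$ is weakly closed, $\Phi\in D(\operatorname{div})$. Then $d_\varepsilon=\chi\operatorname{div}\Phi+c_\varepsilon\to\operatorname{div}\Phi$, which proves (19).

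*Step 4: unbounded fields.* Let $\Phi_M=\tau(|\Phi|^2/M^2)\Phi$, where $\tau\in C_c^\infty(\mathbb R;[0,1])$ equals $1$ near $0$. These fields are bounded and tangential. Dominated convergence gives $\Phi_M\to\Phi$ in $W^{1,2}$ and $K(\Phi-\Phi_M)\to0$. Apply (19) to $\Phi_M-\Phi_{M'}$ and to $\Phi_M$, and use closedness. ∎

**Proof of Theorem 2.** If $u\in W^{2,2}_{U,N}$ and $K(\nabla u)<\infty$, Lemma 9 gives $u\in D(L)$ and
$$\|Lu\|^2=\|Zu\|^2+K(\nabla u).$$

Conversely, let $u\in D(L)$, so that $u\in W^{2,2}$. For $f\in\mathcal F$, testing with $(1-\chi)f$ gives
$$\int f\,\partial_Nu\,\partial_N\chi\,d\nu=\int(1-\chi)(fLu+\langle\nabla f,\nabla u\rangle)\,d\nu\longrightarrow0 .$$
By (21), $\partial_Nu=0$ $\sigma$-a.e.

If $u$ lies in the core $(1-L)^{-1}\mathcal F$, its gradient is bounded by (13). Then $K(\nabla u)$ is finite, and Lemma 9 gives $K(\nabla u)\le\|Lu\|^2$. By (15), continuity of the trace and Fatou's lemma, this inequality extends to all of $D(L)$. Comparison with (2) identifies the limit of $R_t(u)$. ∎

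## 6. Proof of Theorem 3

### (a) Balls

After rescaling the norm of $X$, we may take $G=\sum_k\lambda_k\xi_k^2-1$. Here the $\xi_k$ are the standard Gaussian coordinates for an orthonormal basis $(e_k)$ of $H$, and $\lambda_1\ge\lambda_2\ge\dots>0$ is summable. Put $Y_0=\sum_k\lambda_k\xi_ke_k$ and $a=|Y_0|$. Then $N=Y_0/a$ and $\mathrm{II}(h,h)\le\lambda_1|h|^2/a$.

It suffices to prove
$$\int\frac{f^2}a\,d\sigma\le C\|f\|_{W^{1,2}}^2\qquad(f\in\mathcal F).\tag{23}$$
Indeed, (23) extends to $W^{1,2}$ by Fatou's lemma. Summing it over the components of $\nabla u$ shows that the boundary integral in Theorem 2 is finite.

Choose $n\ge1$ with $\sum_{k>n}\lambda_k\le1/8$, and put
$$s=\sum_{k>n}\lambda_k\xi_k^2,\qquad Y_1=\sum_{k>n}\lambda_k\xi_ke_k,\qquad b=|Y_1|,\qquad Y=\frac{\theta(s)Y_1}{b^2+\delta}.$$
Here $\theta$ is now smooth with values in $[0,1]$, vanishes for $s\le1/4$, and equals $1$ for $s\ge1/2$. We have
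$$\nabla s=2Y_1,\qquad\operatorname{div}_\mu Y_1\le\tfrac18-s,\qquad\langle\nabla b^2,Y_1\rangle\ge0 .$$
It follows that
$$\operatorname{div}_\mu Y\le2\|\theta'\|_\infty-\frac{\theta(s)}{8(b^2+\delta)}\le C-\tfrac18|Y|^2 .$$

Apply (17) to $f^2Y$. By Young's inequality, the term $-\frac18f^2|Y|^2$ absorbs the dependence on $Y$ in both $2f\langle\nabla f,Y\rangle$ and $f^2\langle\nabla U,Y\rangle$. Uniformly in $\delta$, we obtain
$$\int f^2\,\frac{\theta(s)\,b^2}{(b^2+\delta)\,a}\,d\sigma\le C\|f\|_{W^{1,2}}^2 .$$
Letting $\delta\to0$ bounds $\int f^2\theta(s)a^{-1}\,d\sigma$.

Both $Y_0$ and $\operatorname{div}_\mu Y_0$ are bounded on $\Omega$. So (17) applied to $f^2Y_0$ bounds $\int f^2a\,d\sigma$ in the same way. On the sphere, $s\le1/2$ implies $a^2\ge\lambda_n/2$. Hence $a^{-1}\le\theta(s)a^{-1}+2a/\lambda_n$ there, which proves (23). ∎

### (b) A smooth counterexample

We place thin tubes of increasing dimension far from the origin. Assembling a convex counterexample from finite-dimensional pieces is in the spirit of [7].

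*The model.* Fix a nonzero $\tau\in C_c^\infty(\mathbb R^2)$. On the cylinder $\mathcal C_n=\{(\alpha,\beta,\eta)\in\mathbb R^2\times\mathbb R^n:|\eta|\le1\}$, let
$$\phi=\tau(\alpha,\beta)P(\eta),\qquad P(\eta)=\eta_1(3-|\eta|^2).$$
On the unit ball,
$$\Delta P=-(2n+4)\eta_1,\qquad|P|\le3,\qquad|\nabla P|\le5,\qquad|\nabla^2P|\le2\sqrt n\,|\eta_1|+4 .$$
The mean of $\eta_1^2$ over that ball is $1/(n+2)$. Therefore, with Lebesgue integrals,
$$A_n:=\int_{\mathcal C_n}(\Delta\phi)^2\Big/\int_{\mathcal C_n}|\nabla^2\phi|^2\longrightarrow\infty .$$

*One block.* Fix $n$. Choose a smooth convex function $\vartheta$ that vanishes on $(-\infty,-1]$ and is the identity on $[1,\infty)$. For $z=(s,y)\in\mathbb R\times\mathbb R^n$, define
$$g(z)=\vartheta\Big(s-M+\sqrt M\sqrt{|y|^2+M^{-4}}\Big),\qquad O=\{(x_0,z):g(z)\le x_0\}.$$
The function $g$ is smooth and convex. For large $M$ it vanishes on $\{|z|^2\le M/4\}$. Together with its first three derivatives, it is bounded by a polynomial in $M$ and $|z|$. Hence $\|g\|_{W^{3,n}(\gamma_{n+1})}\to0$ as $M\to\infty$.

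Put $\delta=M^{-2}$ and introduce the coordinates
$$y=\delta\eta,\qquad s=M+2+\delta\alpha,\qquad x_0=2+\sqrt{2M}\,\delta+\delta\beta .$$
For $(\alpha,\beta)$ near $\operatorname{supp}\tau$ and $M$ large, the set $O$ is given by
$$|\eta|^2\le r(\alpha,\beta):=\big(\sqrt2-(\alpha-\beta)/\sqrt M\big)^2-1 .$$
Define
$$\phi_M=\eta_1\big(2\tau-c\,(|\eta|^2-r)\big),\qquad c=\frac{4\tau-2\langle\nabla\tau,\nabla r\rangle}{4r+|\nabla r|^2},$$
and cut $\phi_M$ off smoothly in the region $|\eta|\ge2$. On $\{|\eta|^2=r\}$,
$$\langle\nabla\phi_M,\nabla(|\eta|^2-r)\rangle=\eta_1\big(4\tau-2\langle\nabla\tau,\nabla r\rangle-c\,(4r+|\nabla r|^2)\big)=0 .$$
Thus $\varphi(x_0,z)=\delta^2\phi_M(\alpha,\beta,\eta)$ is smooth, has compact support, and satisfies the Neumann condition on $\partial O$.

As $M\to\infty$, we have $r\to1$ and $c\to\tau$ smoothly on $\operatorname{supp}\tau$. So $\phi_M\to\phi$ in $C^2$ on $\{|\eta|\le2\}$. The functions $\varphi$, $\nabla\varphi$ and $\langle(x_0,z),\nabla\varphi\rangle$ are all $O(1/M)$. On the support of $\varphi$, the Gaussian density is constant up to a factor $1+O(1/M)$. Consequently,
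$$\|L_\mu\varphi\|_{L^2(O,\gamma_{n+2})}^2\Big/\|\varphi\|_{W^{2,2}(O,\gamma_{n+2})}^2\longrightarrow A_n .$$

Let $w_n=2^{-n}/(n+1)$. Choose $M$ so large that the resulting $g_n$ and $\varphi_n$ have three properties:

- the ratio above is at least $A_n/2$;
- $\|g_n\|_{W^{3,n}(\gamma_{n+1})}\le2^{-n}$;
- $g_n(z)=0$ whenever $w_n|z|^2\le n+3$.

*Assembly.* Let $X$ be the Hilbert space of sequences $(x_0,z_1,z_2,\dots)$ with $z_n\in\mathbb R^{n+1}$ and finite squared norm $x_0^2+\sum_nw_n|z_n|^2$. It carries the standard product Gaussian measure $\mu$. Put
$$G=\sum_ng_n(z_n)-x_0,\qquad U=0 .$$
On any bounded set only finitely many summands are nonzero, so $G$ is convex and $C^\infty$. The series converges in every $W^{3,q}(\mu)$, and $|\nabla G|\ge1$. The data are therefore regular.

Fix a smooth $\chi$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Set
$$\chi_n=\chi\Big(\sum_{k\ne n}w_k|z_k|^2\Big),\qquad u_n=\chi_n\,\varphi_n(x_0,z_n).$$
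The functions $\chi_n$, $|\nabla\chi_n|$, $|\nabla^2\chi_n|$ and $L_\mu\chi_n$ are bounded uniformly in $n$. Markov's inequality gives $\mu(\chi_n=1)\ge1/2$. Near $\operatorname{supp}\chi_n$ we have $G=g_n-x_0$. Fubini's theorem and Green's formula then give $u_n\in D(L)$, with
$$Lu_n=\chi_nL_\mu\varphi_n+\varphi_nL_\mu\chi_n .$$
The norms of these products factor, so $\|Lu_n\|/\|u_n\|_{W^{2,2}}\to\infty$.

The space $W^{2,2}_{0,N}$ is closed in $W^{2,2}$. If it equalled $D(L)$, the closed graph theorem would bound this ratio. The inclusion is therefore strict. ∎
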